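# Laplacians with orthogonal polynomial eigenfunctions come from reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded domains carrying a Laplace–Beltrami operator whose eigenfunctions are orthogonal polynomials, in every dimension and for every weighted degree. They are exactly the quotients of products of round spheres and a Euclidean space by reflection groups. This includes all polynomial diffusion models whose boundary has maximal degree, and answers two questions of Soukhanov.

## 1. Introduction

Give $x_1,\dots,x_d$ positive integer weights $w_i$. Let $A=\mathbb R[x]$, and let $A_n$ be the space of polynomials of weighted degree at most $n$. Let $\Omega\subset\mathbb R^d$ be a bounded domain equal to the interior of its closure, with a Riemannian cometric $g=(g^{ij})$ and a smooth positive probability density $\rho$.

The triple $(\Omega,g,\rho)$ is a *polynomial model* if every $A_n\subset L^2(\rho\,dx)$ has an orthogonal basis of eigenfunctions of
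$$Lf=\rho^{-1}\sum\partial_i(\rho g^{ij}\partial_jf).$$
Real weights give no further models, because preservation of the filtration amounts to finitely many rational linear inequalities on the weights.

Write $\Gamma(f,f')=\sum g^{ij}\partial_if\,\partial_jf'$, $\Gamma(f)=\Gamma(f,f)$, $\nabla f=\Gamma(f,\cdot)$ and $D=\det(g^{ij})$. By [BOZ, Thm. 2.21] and [O1, Prop. 2.1], the boundary has a reduced polynomial equation $P=P_1\cdots P_l$, and
$$g^{ij}\in A_{w_i+w_j},\qquad P\mid D,\qquad P_i\mid\Gamma(P_i,f)\quad(f\in A).\tag{1}$$

Bakry's problem is to classify these models. It is the setting of Li's work on matrix Dirichlet processes [Li].

### Previous results

- In dimension 2 the classification is due to Bakry, Orevkov and Zani [BOZ] for the ordinary degree, and to Orevkov [O1] for weighted degrees. The list in [BOZ] shows that the curvature is constant and nonnegative whenever $P$ has the maximal possible degree $2\sum w_i$.
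- In dimension 3, Orevkov [O2] treated boundaries containing a piece of a tangent developable.
- In arbitrary dimension, Soukhanov [S1] proved that for maximal ordinary degree the metric is a product of Einstein metrics. His sequel [S2] treats maximal weighted degree; to my knowledge its conclusion is local homogeneity. He asked whether the curvature must be nonnegative, and whether in dimension 4 there is a model that is not a product of constant curvature metrics [S1, Questions 5.7 and 5.9].

Soukhanov's method is a degree count that needs maximality, so it does not cover even the classical ball and simplex. Polynomial eigenfunctions alone do not force homogeneity: Greilhuber and Speciel [GS] found metrics on $S^7$ that share an eigenbasis with the round metric and are not locally homogeneous.

### The result

Let
$$X=\mathbb R^k\times S^{n_1}\times\dots\times S^{n_m},\qquad W=W^{0}\times W^1\times\dots\times W^m .$$
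Here $k,m\ge0$, the spheres are round with arbitrary radii and $n_i\geq2$, $W^0$ is an affine Weyl group acting cocompactly on $\mathbb R^k$, and each $W^i\subset O(n_i+1)$ is a nontrivial finite reflection group.

The finite sums of $W$-invariant Laplace eigenfunctions form a polynomial algebra on $d=\dim X$ generators (see §2). Any system of $d$ generators maps an open chamber diffeomorphically onto a domain $\Omega\subset\mathbb R^d$. We call $\Omega$, with the transported cometric, a *Coxeter model*. Such examples appear in [BOZ, BB, O2].

**Theorem.** *For a polynomial model $(\Omega,g,\rho)$, in any dimension and with any weights, the following are equivalent.*

*(a) $\deg P=\deg D$; that is, $\det g$ is a reduced equation of the boundary.*

*(b) The Riemannian volume is finite, and the Laplace–Beltrami operator $\Delta$ of $g$ defines a polynomial model.*

*(c) $(\Omega,g)$ is a Coxeter model.*

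*Every pair $(X,W)$ as above occurs. Under these conditions $\rho=\mathrm{const}\cdot\prod|P_i|^{a_i}$.*

In a Coxeter model the $P_i$ correspond to the conjugacy classes of reflections. So $L$ is diagonalized by products of Heckman–Opdam Jacobi polynomials and invariant Dunkl spherical harmonics.

**Corollary.** *Every polynomial model whose boundary has maximal degree is a Coxeter model. In particular its metric is a product of metrics of constant nonnegative curvature.*

Indeed, $\deg P\le\deg D\le2\sum w_i$ by (1). This answers both of Soukhanov's questions in all dimensions. We do not classify the models in which $D$ has extra factors; §8 shows that all models on Li's matrix simplex are of that kind.

The main implication is (a)⇒(c). We show that $\overline\Omega$ is a Riemannian orbifold (§3), and that the hypersurfaces parallel to its mirrors have constant mean curvature (§4). Its orbifold fundamental group is then a product of finite and affine Coxeter groups (§5). From these we construct the linear coordinates of the factors (§6) and split the metric (§§7–8).

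## 2. Preliminaries

**Existence of Coxeter models.** For a sphere factor, the invariant polynomials on $\mathbb R^{n_i+1}$ form a polynomial algebra by Chevalley's theorem. Since $W^i\ne1$, the squared norm can be taken as one generator. Use the other generators as coordinates, weighted by their degrees.

For the Euclidean factor, use the fundamental exponential orbit sums [Bo, VI.3.4], taking real and imaginary parts of conjugate pairs, weighted by twice the heights of the fundamental weights.

In both cases $\Delta$ preserves the filtration. The coordinate map separates orbits and is singular exactly on the walls, where it is generically a fold. So we obtain a polynomial model.

**The easy implications.** Say that a polynomial vector field has *degree $\le0$* if it preserves every $A_n$. Such a field has a complete polynomial flow and constant Euclidean divergence. We have
$$\Delta f=\operatorname{div}(\nabla f)-\frac{\Gamma(D,f)}{2D}.\tag{2}$$

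**Lemma 1.** *If a field $Z$ of degree $\le 0$ is a gradient on $\Omega$ and $P\mid Z(P)$, then $Z=0$.*

*Proof.* The flow preserves $\Omega$, which is a bounded component of $\{P\neq0\}$. Hence the constant divergence is zero, and almost every orbit is recurrent. A recurrent orbit of a gradient is stationary. ∎

Under (c), $\Delta$ preserves $A$ and is symmetric on it. By (1) and (2) it does not raise degrees. This gives (b).

Under (b), formula (2) shows that $\nabla\log D$ is polynomial. By unique factorization, $\nabla\log|Q|$ is then a field of degree $\leq0$ for each irreducible factor $Q$ of $D$. If $Q\nmid P$, then (1) and Lemma 1 make $Q$ constant. Finite volume forces each $P_i$ to occur in $D$ only once. This gives (a).

Under (a), [O1, Prop. 2.11] gives $\rho=e^Q\prod|P_i|^{a_i}$ with $Q$ a polynomial. Lemma 1 applied to $\nabla Q$ shows that $Q$ is constant.

It remains to prove (a)⇒(c). The case $d=1$ is the Chebyshev interval. **From now on we assume (a) and $d\ge2$.** Then $\Delta$ preserves each $A_n$, and
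$$V=\tfrac12\nabla\log D$$
is a field of degree $\le0$. Let $\varphi_s$ be its flow.

**Lemma 2.** *As $s\to+\infty$, the flow contracts $\overline\Omega$ within itself to a point $o\in\Omega$. The Hessian of $\log D$ at $o$ is nondegenerate.*

*Proof.* In $\Omega$ the function $D$ is nondecreasing along the flow, so $\Omega$ is forward invariant. Hence $e^{sV}$ is bounded on each $A_n$ for $s\ge0$.

Let $\pi$ be a polynomial map that is a limit of $\varphi_{s_j}$, with $s_j\to\infty$. It sends $\Omega$ to critical points of $D$ in $\Omega$. So the polynomial $D\circ\pi$ is a positive constant. The connected set $\pi(\mathbb R^d)$ therefore lies in $\Omega$. It is bounded, so $\pi$ is constant.

Thus $e^{s_jV}$ has a limit of rank one on $A_n$. All eigenvalues of $V$ on $A_n/\mathbb R$ therefore have negative real part. Both assertions follow. ∎

By the *jets* at an orthonormal frame we mean the components of the tensors $\nabla^jx_i$ and $\nabla^jR$, $j\ge0$, where $R$ is the curvature tensor. The next argument is Soukhanov's [S1].

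**Lemma 3.** *Near a smooth point of $\{D=0\}\subset\mathbb C^d$, the metric lifts to a nondegenerate holomorphic metric on the double cover $h^2=D$. Every $O(d)$-invariant polynomial in the jets belongs to $A$.*

*Proof.* Take local coordinates $(D,z)$. By (1), $\Gamma(h)=\Gamma(D)/4D$ and $\Gamma(h,z_i)=\Gamma(D,z_i)/2h$ are holomorphic. The determinant of the cometric in the coordinates $(h,z)$ is a unit times $D/h^2$. An invariant of the jets is therefore a rational function of $x$ that is holomorphic outside codimension 2. ∎

We also need degrees of algebraic functions. Let $z_i$ be positively weighted variables, $K$ a finite extension of $\mathbb C(z)$, and $B$ the integral closure of $\mathbb C[z]$ in $K$. The degree on $\mathbb C(z)$ is the negative of a valuation, and it has finitely many extensions $\nu$ to $K$. Put $\theta_i=z_i\,\partial/\partial z_i$ and
$$B_n=\{b\in B:\nu(b)\le n\text{ for all }\nu\}.$$

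**Lemma 4.** *We have $\nu(\theta_ib)\le\nu(b)$ for $b\in K$. Each $B_n$ is finite-dimensional, and $B_0=\mathbb C$.*

*Proof.* Rescale the variables by $\lambda$ according to their weights. The numbers $\nu(b)$ are the leading exponents of the Puiseux expansions of $b$ at $\lambda=\infty$, and $\theta_i$ acts on these expansions termwise.

An element of $B_n$ is determined by its traces against a fixed basis of $K$ contained in $B$, and these traces are polynomials of bounded degree. An element of $B_0$ has a minimal polynomial with constant coefficients. ∎

## 3. The closed domain is an orbifold

**Proposition 5.** *$\overline\Omega$ is a compact real-analytic Riemannian orbifold whose local groups are finite reflection groups. The mirrors form $\partial\Omega$, and $D$ vanishes on them to order two in the charts. The finite sums of Laplace eigenfunctions of this orbifold are exactly the elements of $A$.*

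*Proof.* Fix $p\in\partial\Omega$. By Lemma 3, each jet is bounded on $\Omega$. Choose frames $e_k$ at points tending to $p$ such that all their jets converge. The Taylor series of $x$ and of the metric in normal coordinates $y$ then converge to formal series $\hat x(y)$ and $\hat g_{ab}(y)$, and
$$D(\hat x)=\det(\partial\hat x/\partial y)^2/\det(\hat g_{ab}).$$

*Step 1: $D(\hat x)\ne0$.* Otherwise all the continuous functions $|\nabla^jD|$ vanish at $p$. By Lemma 2 and analyticity, $D(\varphi_sp)\sim as^n$ as $s\downarrow0$, for some $a>0$ and $n\geq1$. The squared speed of this curve is
$$\tfrac12\,\tfrac{d}{ds}\log D(\varphi_sp)\sim n/2s.$$
So its arclength $t$ from $p$ is finite, and $D\asymp t^{2n}$. But integrating $\big|\frac d{dt}|\nabla^jD|\big|\le|\nabla^{j+1}D|$ repeatedly gives $D=O(t^k)$ for every $k$. This is a contradiction.

Consequently no nonzero infinitesimal rotation annihilates $\hat x$. For some $q\ge2$, the limit of the jets of order $\le q$ therefore has finite stabilizer in $O(d)$.

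*Step 2: completing the frame bundle.* Let $G=O(d,\mathbb C)$. The jets of order $\le q$ embed the complex orthonormal frame bundle of $\{D\ne0\}$ in a $G$-module. Let $Y$ be the normalization of its closure. By Lemma 3, $Y/\!/G=\mathbb C^d$. After passing to a subsequence, $e_k$ converges to a real point $e\in Y$.

The $G$-orbit of a real tensor is closed, and its stabilizer is the complexification of its real stabilizer [KN]. So $Ge$ is closed, with finite stabilizer $W_p\subset O(d)$. By Luna's slice theorem [L1], the preimage in $Y$ of a neighbourhood of $p$ is $G\times_{W_p}U_{\mathbb C}$. Here $U_{\mathbb C}$ is a normal analytic germ, and $U_{\mathbb C}/W_p$ is that neighbourhood of $p$.

Over the smooth points of $\{D=0\}$ in this neighbourhood, $Y$ is the frame bundle of the double cover modulo the deck involution. Indeed, the natural map from the latter to the normal space $Y$ is surjective and bimeromorphic, with finite fibres. Hence the standard horizontal fields $Z_1,\dots,Z_d$ and the curvature components are holomorphic outside codimension 2. By normality they are holomorphic near $e$.

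*Step 3: smoothness.* The $Z_a$ and the vertical fields generate a module closed under brackets. Their flows therefore preserve the set of smooth points of $Y$ at which these fields form a basis.

The function $y\mapsto x(\exp(\sum y_aZ_a)e)$ has Taylor series $\hat x$. By Step 1, some such flow moves $e$ into $\{D\ne0\}$. So $e$ is a smooth point and the fields form a basis there.

We can thus take $U_{\mathbb C}$ to be a ball in the coordinates $y$, with $W_p$ acting linearly. The pullback of the metric extends nondegenerately over this ball. Since $U_{\mathbb C}/W_p$ is smooth, $W_p$ is generated by reflections, by the Shephard–Todd theorem.

*Step 4: real points.* Let $U$ be the real ball. The image under $x$ of the complement of its mirrors is connected, avoids $\{D=0\}$ and meets $\Omega$. So $x(U)\subset\overline\Omega$.

Conversely, invariants separate the $O(d)$-orbits of real tensors. Hence every limit of real frames over points of $\Omega$ tending to $p$ lies in $O(d)e$. So $x(U)$ is a neighbourhood of $p$ in $\overline\Omega$. These slices of the completed frame bundle are the orbifold charts.

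Finally, the spaces $A_n$ consist of smooth functions, are $\Delta$-stable, and have dense union. They therefore contain every eigenfunction. ∎

## 4. Hypersurfaces parallel to a mirror

Let $N$ be a connected component of the space of unit normals to the mirrors. It is a compact orbifold of dimension $d-1$. Put $\Phi_r(n)=\exp(rn)$.

For small $r$, the cometric pulls back to $\partial_r^2+G_r$, where $G_r$ is a cometric on $N$. The volume pulls back to $J\,dr\,d\mathrm{vol}_N$, and
$$\Delta=\partial_r^2+\frac{\partial_rJ}{J}\,\partial_r+L_r,$$
where $L_r$ is the Laplacian of $G_r$. The Jacobian $J$ is analytic on $N\times\mathbb R$ and even in $r$. Write $G^{(j)}$ and $L^{(j)}$ for the coefficients of $r^j$ in $G_r$ and $L_r$.

The foot points of $N$ lie on one complex component of $\{D=0\}$, say $\mathcal H=\{P_1=0\}$. Choose weighted homogeneous $z_1,\dots,z_{d-1}\in A$ that form a system of parameters together with the leading form of $P_1$.

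Apply Lemma 4 to $K=\mathbb C(\mathcal H)\supset\mathbb C(z)$. Then $B$ is the normalization of $\mathbb C[\mathcal H]$. We have $\nu(f|_{\mathcal H})\le\deg f$ for $f\in A$, with equality for the $z_i$.

**Proposition 6.**

1. *$J$ depends only on $r$.*
2. *For $f\in A$, the functions $f\circ\Phi_r$, $r\in\mathbb R$, span a finite-dimensional space. So do the tensors $G^{(j)}$.*
3. *The entries of $G^{(j)}$ in the basis $\theta_i$ have $\nu\le0$ for all $\nu$, and $G^{(j)}(db,db)\in B$ for all $b\in B$.*

*Proof.* We show that the Taylor coefficients in $r$ have no poles on the normalization of $\mathcal H$, and then bound their degrees.

*Step 1: no poles.* We use the following theorem of Luna [L2]. If $G'\subset G$ are reductive groups and $\mathcal E$ is a $G$-module, then $\mathcal E^{G'}/\!/N_G(G')\to \mathcal E/\!/G$ is finite.

At a mirror point, the jets in an adapted frame are fixed by a reflection, whose normalizer is $O(1)\times O(d-1)$. Let $B'\subset K$ be the algebra of $O(d-1)$-invariant polynomials in these jets. Luna's theorem and Lemma 3 give $\mathbb C[\mathcal H]\subset B'\subset B$.

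The Taylor coefficients of $J$ and $f\circ\Phi_r$ are universal invariant polynomials in the jets, so they lie in $B'$. For the same reason, $L^{(j)}$ preserves $B'$.

Choose $0\neq c\in B$ with $cB\subset B'$. The operator $(L^{(j)})^k\circ c$ preserves $B$. Commuting it $2k$ times with multiplication by $b\in B$ gives $c\,G^{(j)}(db,db)^k\in B$. This holds for all $k$, so $G^{(j)}(db,db)\in B$ by normality.

*Step 2: coordinates along the flow of $V$.* Since $V(D)=2\Gamma(h)$, the field $V$ is generically transverse to $\mathcal H$. Use $(s,p)\mapsto\varphi_s(p)$, $p\in\mathcal H$, as formal coordinates. Then $V=\partial_s$, and $f\in A$ becomes
$$\sum_j\frac{s^j}{j!}\,(V^jf)|_{\mathcal H}\in K[[s]].$$

Fix $\nu$. Let $\mathcal R$ be the ring of series on whose coefficients $\nu$ is bounded above. Extend $\nu$ to $\mathcal R$ by taking the maximum over the coefficients. By Gauss's lemma it extends further to the fraction field. Neither $\partial_s$ nor the $\theta_i$ increase $\nu$. Put $\mathcal R_0=\{\nu\le0\}\subset\mathcal R$. Since $V$ preserves $A_n$, we have $\nu(f)\le\deg f$ for $f\in A$.

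The Jacobian of our coordinates is $e^{s\operatorname{div}V}$ times an element of $K^*$, so it is a unit of $\mathcal R$. Hence the matrix $\mathbf g$ of the cometric in the basis $(\partial_s,\theta_i)$ has entries in $\mathcal R$. We claim that they lie in $\mathcal R_0$.

Let $\tilde z_i\in z_i(1+s\mathcal R_0)$ be the series of the polynomial $z_i$. Let $\mathbf C$ be the matrix of the $d$ covectors $d\log D,\ d\log\tilde z_i$. Its entries have $\nu\le0$. So do the entries of $\mathbf C\mathbf g\mathbf C^T$, by (1) and the identity
$$\Gamma(\log D,\cdot)=2\partial_s.\tag{3}$$
It suffices to show that $\nu(\det\mathbf C)=0$.

Choose $b\in K^*$ with $\nu(b)=\nu(D)$, and reduce modulo $\{\nu<0\}$. The reduction of $D/b$ is a nonzero series vanishing at $s=0$. So the reduction of $\partial_s\log D$ has a simple pole at $s=0$, while all the other entries of $\mathbf C$ have regular reductions. The block $(\theta_k\log\tilde z_i)$ is the identity at $s=0$. The reduced determinant therefore has a simple pole and is nonzero. This proves the claim.

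*Step 3: passing to the distance.* Since $D$ has a simple zero at $s=0$, (3) gives $\Gamma(s)=2s+O(s^2)$ and $\Gamma(s,z_i)=O(s)$.

The function $t=r^2/2=s+t_2s^2+\cdots$ solves $\Gamma(t)=2t$. This equation expresses $(4j-2)t_j$ as a polynomial in the coefficients of $\mathbf g$, the earlier $t_i$, and their $\theta$-derivatives. Hence $t\in s(1+s\mathcal R_0)$.

The field $T=\nabla t/2t$ is $\partial/\partial t$ along the normal geodesics, and it has coefficients in $\mathcal R_0$. The operator $\Delta$ preserves $\mathcal R_0$, by (2) and the form of the Jacobian. Now apply powers of $T$, acting as a Lie derivative, to
$$f,\qquad \Delta t=1+r\,\partial_rJ/J,\qquad G_r=\mathbf g-2t\,T\otimes T,$$
and set $s=0$. The Taylor coefficients of these three objects have $\nu\le\deg f$, $\nu\le0$ and $\nu\le0$, respectively.

This holds for every $\nu$. By Step 1, the coefficients of $J$ lie in $B_0=\mathbb C$. Those of $f\circ\Phi_r$ and $G_r(dz_i,dz_k)$ lie in a fixed $B_n$. Lemma 4 and analytic continuation finish the proof. ∎

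## 5. The Coxeter group

Let $r_0\in(0,\infty]$ be the first positive zero of $J$.

Suppose that $r_0<\infty$, and let $\mu\geq1$ be the order of this zero. The order of a zero of the determinant of these Jacobi fields equals the focal multiplicity. So $\Phi_{r_0}$ has constant rank $d-1-\mu$, and in a chart its local image is a submanifold $S$ of codimension $\mu+1$.

The velocities of the arriving geodesics fill an open subset of the unit normal bundle of $S$. This bundle is connected and analytic, so they fill all of it. Near $S$ we thus have $r=r_0-\operatorname{dist}(\cdot,S)$, and $\sin(\pi r/2r_0)$ is analytic across $S$.

**Proposition 7.** *$\overline\Omega=X/W$, where $X$ is a simply connected manifold and $W$ is a Coxeter group acting by reflections. Every irreducible component $W_j$ of $W$ is finite or affine. A wall belongs to a finite component if and only if its $r_0$ is finite.*

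*Proof.* If $r_0=\infty$, the pulled-back metric on $N\times\mathbb R$ is complete, so $\Phi$ is an orbifold covering.

If $r_0<\infty$, consider the germs of $\sin(\pi r/2r_0)$ at the points $\Phi_r(n)$, $|r|\le r_0$. By the preceding discussion they form an open set of germs, and this set is proper over each chart. So they form a finite orbifold covering.

In both cases, the germ of $r$ or of $\sin(\pi r/2r_0)$ at any mirror continues to a global function on the universal orbifold cover $X$. A local group of $X$ is a subgroup of some $W_p$, and it fixes these germs. It therefore fixes every mirror normal of $W_p$, so it is trivial. Thus $X$ is a manifold.

The underlying space $\overline\Omega$ is contractible by Lemma 2. So the deck group $W$ is generated by its point stabilizers, and hence by reflections. By [AKLM, Thm. 2.8 and §3], each reflection $\sigma_\alpha$ fixes a connected separating hypersurface $H_\alpha$, called its wall, and $W$ is a Coxeter group acting simply transitively on the chambers. The continuation of $r$ is the signed distance $r_\alpha$ to $H_\alpha$.

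The coverings above show that $H_\alpha$ has finitely many $W$-translates exactly when $r_0<\infty$.

Suppose $r_0=\infty$. The functions $x_i\circ\Phi_r$ and their $r$-derivatives are bounded, and they lie in a finite-dimensional space of smooth functions on $N$. So the Jacobian of $x\circ\Phi$ with respect to $dr\,d\mathrm{vol}_N$ is bounded. Integrating it, we see that a small ball in $\Omega$ has $O(R)$ lifts to $N\times[-R,R]$.

Hence only $O(R)$ walls meet a ball of radius $R$ about a fixed point of $X$. A chamber is the intersection of a fixed number of half-spaces bounded by its walls. So $W$ has polynomial growth. An irreducible Coxeter group that is neither finite nor affine has exponential growth [H]. Finally, the reflections with finitely many conjugates are exactly those in finite components. ∎

Let $\Lambda$ be the product of the translation lattices of the affine components. It acts freely, and $M=X/\Lambda$ is a compact manifold. Let $\Lambda_\alpha\subset\Lambda$ be the subgroup fixing the root $\alpha$; for finite type it is all of $\Lambda$. It preserves $H_\alpha$ and its two sides.

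By Proposition 6, averaging over compact level sets of $r_\alpha$ in $X/\Lambda_\alpha$ commutes with $\Delta$. We call functions of $r_\alpha$ *radial*.

## 6. The roots as functions

**Lemma 8.** *Each wall has an odd radial eigenfunction $y_\alpha$ that is strictly increasing in $r_\alpha$, with the following property.*

- *If $W_j$ is finite, its $y_\alpha$ lie in one eigenspace. They are the roots of a faithful reflection representation $E_j$ of $W_j$.*
- *If $W_j$ is affine, they are the affine roots composed with an equivariant harmonic map $a$ from $X$ to the Euclidean space of $W_j$.*

*Proof.* *Finite case.* Let $y_\alpha$ be the first Dirichlet eigenfunction of $\{r_\alpha>0\}\subset M$, extended oddly. Its eigenvalue $\lambda_\alpha$ is simple, and is the lowest one among $\sigma_\alpha$-odd functions. Averaging shows that $y_\alpha$ is radial. The equation $(Jy_\alpha')'=-\lambda_\alpha Jy_\alpha$ and $J(r_0)=0$ give $y_\alpha'>0$ on $(-r_0,r_0)$.

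If $\sigma_\alpha$ and $\sigma_\beta$ do not commute, then $y_\alpha-\sigma_\beta y_\alpha$ is a nonzero $\sigma_\beta$-odd eigenfunction. So $\lambda_\alpha\ge\lambda_\beta$, and by symmetry the two are equal. By simplicity, $\sigma_\beta$ acts on the span $E_j$ as the reflection with root $y_\beta$. An element fixing all the $y_\alpha$ preserves a chamber, so the action is faithful.

*Affine case.* Choose a smooth equivariant map $a_0$, letting the other components act trivially on the target. Its Laplacian descends to $M$ and has mean zero. Subtracting the mean-zero solution of $\Delta b=\Delta a_0$ gives an equivariant harmonic map $a$.

The function $y_\alpha=\alpha\circ a$ is odd. It is proper on the infinite cyclic cover $X/\Lambda_\alpha$ of $M$. So the wall and the levels of $r_\alpha$ are compact there. By periodicity, $y_\alpha$ is Lipschitz and its own levels have diameter at most some constant $C$.

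Suppose $r_\alpha(p)=r_\alpha(q)$ and $0<y_\alpha(p)<y_\alpha(q)$. A shortest path from $q$ to the wall crosses the $y_\alpha$-level of $p$. It does so at distance at least $|r_\alpha(p)|-C$ from the wall, hence within distance $C$ of $q$. Thus $y_\alpha$ has uniformly bounded oscillation on the levels of $r_\alpha$.

The difference between $y_\alpha$ and its radial average is therefore a bounded harmonic function on a manifold of linear volume growth. It is constant, so $y_\alpha$ is radial. Monotonicity follows from $(Jy_\alpha')'=0$. ∎

Normalize so that $y_\alpha'(0)=1$. Then
$$\Gamma(y_\alpha)=F_\alpha(y_\alpha),\qquad F_\alpha\text{ even},\qquad F_\alpha(0)=1.$$
The function $F_\alpha$ is analytic on the closed range of $y_\alpha$. At a focal set this holds because $y_\alpha$ is an analytic function of the squared distance, with nonzero derivative.

In the affine case $F_\alpha$ is periodic. In that case, let $E_j$ be the span of the roots vanishing at a special vertex. They form an irreducible finite root system.

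**Lemma 9.** *If $\dim E_j\ge2$, there is a constant $\kappa$ such that $\Gamma(y,y')+\kappa yy'$ is constant for all $y,y'\in E_j$. In the affine case $\kappa=0$.*

*Proof.* The squares of the roots span $\operatorname{Sym}^2E_j$. To see this, induct on distance in the Coxeter diagram, using a root whose support is the path between two given vertices. So it suffices to prove $F_\alpha(y)=1-\kappa y^2$ for all $\alpha$. Periodicity then gives $\kappa=0$ in the affine case.

Two reflections with disjoint walls generate an infinite group. So the walls of any two independent roots in $E_j$ meet, and they do so transversally.

*Case 1: the diagram has a label $\ge4$.* Take four consecutive roots $y_1,\dots,y_4$ of the corresponding dihedral system. Their squares satisfy a unique relation $\sum c_iy_i^2=0$, and all $c_i\ne0$. Hence $\sum c_iF_i(y_i)=0$ near the origin of the plane.

Differentiating along the kernels of three of the $y_i$ shows that the remaining $F_i'''$ vanishes. So $F_i=1-\kappa_iy^2$, and uniqueness of the relation makes the $\kappa_i$ equal. Every root is conjugate to one of these four.

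In the other cases the diagram is simply laced, and all $F_\alpha$ equal one function $F$.

*Case 2: the $dy_\alpha$ span at least three dimensions somewhere.* The diagram is connected, so some $A_3$ subsystem $\{y_{ik}\}$ has the same property. Put $\varepsilon=y_{12}$, $\delta=y_{34}$ and $\tau=(y_{13}+y_{24})/2$. Polarization gives
$$\Gamma(\varepsilon,\delta)=\tfrac12\big(F(y_{14})+F(y_{23})-F(y_{13})-F(y_{24})\big)=\tfrac12\,\varepsilon\delta\,\big(F''(\tau)+O(\varepsilon^2+\delta^2)\big).$$

Let $\Sigma$ be a component of $\{\varepsilon=\delta=0\}$. The flows of $\nabla\varepsilon$ and $\nabla\delta$ induce flows on the variables $(\varepsilon,\delta,\tau)$, and they sweep out a neighbourhood of $\Sigma$. If $\tau$ were constant on $\Sigma$, these three functions would depend on only two parameters. So $\tau$ is nonconstant on $\Sigma$.

Consider $G_r$ on the wall $\varepsilon=0$. To first order in $\delta$, the value of $\delta$ at the foot point is $\delta\,(1-\varepsilon^2F''(\tau)/4+\cdots)$. So on $\Sigma$,
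$$\eta_r:=G_r(d\delta,d\delta)=1-\tfrac12F''(\tau)r^2+\cdots .$$
By Proposition 6, the coefficients of $\eta_r$ span a finite-dimensional space.

The reflection in $\delta=0$ makes $G_r$ block diagonal along $\Sigma$. Hence $\eta_r^{-1}=J(r)^2\det(G_rG_0^{-1}|_{T\Sigma})$, and its coefficients also span a finite-dimensional space.

Suppose that a coefficient of $\eta_r$ is nonconstant. It is then transcendental over $\mathbb R$. On the finitely generated field containing all these coefficients, choose a discrete valuation, trivial on $\mathbb R$, at which it has a pole. The Gauss degrees of $\eta_r$ and $\eta_r^{-1}$ are finite and sum to zero. But the first is positive, and the second is nonnegative because the constant term is $1$. This contradiction shows that $F''$ is constant.

*Case 3: the $dy_\alpha$ span at most two dimensions everywhere.* Take an $A_2$ subsystem with roots $\varepsilon$ and $\pm\tau-\varepsilon/2$. Then
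$$\Gamma(\tau,\varepsilon)=\tfrac12\big(F(\tau+\tfrac\varepsilon2)-F(\tau-\tfrac\varepsilon2)\big),\qquad \Gamma(\tau)=\tfrac12\big(F(\tau+\tfrac\varepsilon2)+F(\tau-\tfrac\varepsilon2)\big)-\tfrac14F(\varepsilon).$$
The value of $\tau$ at the foot point on the wall $\varepsilon=0$ is $\tau-\varepsilon^2F'(\tau)/4+O(\varepsilon^4)$. Substitution gives, near $\tau=0$,
$$\frac{G^{(2)}(d\tau,d\tau)}{G^{(0)}(d\tau,d\tau)}=\frac{F''(\tau)-F''(0)}{8F(\tau)-2}-\frac{F''(\tau)}2.\tag{4}$$
We show that this ratio is constant.

Consider the sums $f=\sum_\alpha\phi(y_\alpha)$, where $\phi(y_\alpha)$ is an even radial eigenfunction on $M$. They are $W$-invariant eigenfunctions, so they lie in $A$. On our wall they are locally functions of $\tau$. Such $\phi$ span a dense set of even functions (periodic ones in the affine case), so some such $f$ is nonconstant on the wall.

In the notation of §4, let $\mathcal C$ be the smooth complete curve whose function field is the algebraic closure of $\mathbb C(f)$ in $K$. The elements $G^{(j)}(df,df)\in K$ are locally functions of $f$, so they lie in this field. They define meromorphic sections $\gamma_j$ of $T_{\mathcal C}^{\otimes2}$, with $\gamma_0\neq0$.

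Call a point of $\mathcal C$ *infinite* if some $\nu$ lies over it. By Proposition 6(3), $\gamma_j$ vanishes to order at least two at such a point.

Let $q$ be any other point. A nonconstant function whose only pole is $q$ cannot lie in $B$, because $B_0=\mathbb C$. So a height-one prime of $B$ lies over $q$. Hence $f$ is regular at $q$, and by Proposition 6(3) so is $\gamma_j$.

In particular there is an infinite point. Since $\deg T_{\mathcal C}^{\otimes2}=4-4\operatorname{genus}(\mathcal C)$, the curve is rational and has one or two infinite points. If it has two, then $\gamma_2$ is a constant multiple of $\gamma_0$.

If it has one, choose a real coordinate $\zeta$ with its pole there. Then $\zeta$ is integral over $\mathbb R[f]$, so it is analytic on the compact orbifold $N$. The functions $G^{(j)}(d\zeta,d\zeta)$ are polynomials in $\zeta$ of degree at most two. They vanish at $\max\zeta$ and at $\min\zeta$, so again they are proportional.

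Thus (4) equals its value $-F''(0)/2$ at $\tau=0$. That is,
$$\big(F''(\tau)-F''(0)\big)\Big(\frac1{8F(\tau)-2}-\frac12\Big)=0 .$$
The second factor is $-1/3$ at $\tau=0$. So $F''$ is constant. ∎

For a wall of finite type, put $\ell_\alpha=2r_0$. For a wall of affine type, the parallel walls are equally spaced levels of $r_\alpha$; let $\ell_\alpha$ be their spacing. Set
$$c_\alpha=\pi/\ell_\alpha,\qquad\psi_\alpha=\sin(c_\alpha r_\alpha),\qquad V_\alpha=\nabla\psi_\alpha/\psi_\alpha .$$

**Proposition 10.**

1. *$J(r)=\cos^\mu(c_\alpha r)$, where $\mu=0$ for affine type.*
2. *$D$ is a constant times the product of the finitely many distinct functions $\psi_\alpha^2$.*
3. *For each $\alpha$ there is a space $\mathcal A\supset A$ of analytic functions on $M$ that is an increasing union of finite-dimensional subspaces stable under both $\Delta$ and $V_\alpha$.*

*Proof.* Let $Q_j$ be the product of those $P_i$ that vanish on a wall of $W_j$. The rational function $\Delta\sqrt{|Q_j|}/\sqrt{|Q_j|}$ has degree $\le0$, and by Lemma 3 it has no poles. So it is constant.

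We use this as follows. Suppose that $Q_j$ vanishes on $X$ only along the walls of $W_j$. Then $\sqrt{|Q_j|}$ on $\Omega$ extends to an eigenfunction on $M$ that is odd under the reflections of $W_j$ and even under all the others. Being positive on $\Omega$, it is the *ground state* of this symmetry type, which is unique up to a scalar.

*Suppose $\dim E_j\ge2$.* By Lemma 9, $y_\alpha$ is proportional to $\psi_\alpha$ in the finite case, and equals $r_\alpha$ in the affine case. Its eigenvalue equation gives (1).

Let $\mathcal T$ be the algebra of polynomials in $E_j$ in the finite case, and of $\Lambda$-periodic trigonometric polynomials in $a$ in the affine case. By Lemma 9, its elements are finite sums of eigenfunctions. So $\mathcal T^W\subset A$.

Let $\Pi\in\mathcal T^W$ be the product of the distinct $\psi_\alpha^2$ belonging to $W_j$. Since $Q_j\mid\Pi$, the ground state is $\sqrt{|Q_j|}$. The function $\sqrt\Pi$ is also an eigenfunction on $\Omega$: it is the harmonic product of the positive roots, or the Weyl denominator. Therefore $\Pi$ is a constant multiple of $Q_j$.

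The finite group $W/\Lambda$ acts on the complex vector space or torus underlying $\mathcal T$, and the quotient map is unramified where $\Pi\neq0$. Since $\Pi\mid D$, the algebra $C=A\mathcal T[1/D]$ is finite étale over $A[1/D]$. In particular it is stable under each $\partial/\partial x_i$.

Let $\mathcal A$ consist of the elements of $C$ that are analytic on $M$ and even across every wall in $\{\psi_\alpha=0\}$. It is stable under $\Delta$ and $V_\alpha$. Written in terms of the $x_i\partial_i$, these operators have coefficients of degree $\leq0$. By Lemma 4 they do not raise degrees.

The symmetric functions of the $W$-translates of an element of $\mathcal A$ lie in $A[1/D]$ and are bounded on $\Omega$. By (a) they lie in $A$. So $\mathcal A$ is integral over $A$, and Lemma 4 gives (3).

*Suppose $W_j$ is of type $A_1$ or $\tilde A_1$.* Radial averaging then preserves $W$-invariant eigenfunctions. So the algebra $A^{\rm rad}$ of radial polynomials separates the levels of $r_\alpha$ in $\overline\Omega$.

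A factor of $Q_j$ divides $f-f|_H$ for every $f\in A^{\rm rad}$, where $H$ is a wall of $W_j$ on which that factor vanishes. Hence $Q_j$ has no other zeros on $X$. So $y=\sqrt{|Q_j|}$ is the ground state, and by averaging it is radial.

View radial functions as functions of arclength $t\in[0,\ell_\alpha]$ on a normal geodesic. By its differential equation, $y$ has a single critical point, which is nondegenerate. There is therefore an increasing coordinate $\xi(t)\in[\xi_-,\xi_+]$, vanishing at that point, in which
$$\nabla\log y=-c\,\xi\partial_\xi,\qquad c>0.$$
Its derivative $\xi'=-c\xi y/y'$ has simple zeros at the two endpoints.

The field $\nabla\log y$ preserves each $A^{\rm rad}\cap A_n$. So every element of $A^{\rm rad}$ is a polynomial in $\xi$, and $A^{\rm rad}$ contains some $\xi^k$ with $k\ge1$. Since $\Gamma(\xi^k)\in A^{\rm rad}$, the function $(\xi')^2$ is a Laurent polynomial in $\xi$. It is regular at $0$, so it is a polynomial.

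Write $y^2=p(\xi)$. Then $(\xi')^2=-2c\,\xi\,p(\xi)/p'(\xi)$, which has degree two. So $(\xi')^2$ is proportional to $(\xi_+-\xi)(\xi-\xi_-)$. The same identity shows that $\xi_\pm$ are the only roots of $p$. They are simple, because $y$ vanishes to first order at the endpoints.

Hence $y$ is proportional to $\xi'$, and so to $\sin(\pi t/\ell_\alpha)=\psi_\alpha$. Its eigenvalue equation gives (1), and (3) holds with $\mathcal A=A$.

In all cases the $Q_j$ are pairwise coprime, with product $P$. This gives (2). ∎

## 7. Each wall gives a sphere fibration

**Proposition 11.** *If $\alpha$ is of affine type, then $\nabla r_\alpha$ is parallel. If $\alpha$ is of finite type, there is a Riemannian submersion from $X$ whose fibres are totally geodesic round spheres of dimension $\mu+1\ge2$ and radius $1/c_\alpha$. The field $\nabla\psi_\alpha$ is tangent to these fibres. In both cases*
$$\operatorname{Hess}\psi_\alpha=-c_\alpha^2\,\psi_\alpha\,\mathcal P_\alpha,\tag{5}$$
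*where $\mathcal P_\alpha$ is the orthogonal projection onto $\nabla r_\alpha$ or onto the fibres, respectively.*

*Proof.* Scale so that $c_\alpha=1$, and put $\xi=\cos r$. Then $V_\alpha=-\xi\partial_\xi$ and
$$\Delta=(1-\xi^2)\partial_\xi^2+\big(\mu\xi^{-1}-(\mu+1)\xi\big)\partial_\xi+L_r .$$
Here $L_r$ acts on the compact manifold $H=H_\alpha/\Lambda_\alpha$. It is symmetric for the fixed measure $\mathrm{vol}_H$, because $J$ depends only on $r$.

Pulled back by $\Phi$, the elements of $\mathcal A$ are analytic at $\xi=0$. By Proposition 10(3) they are polynomials in $\xi$, and each of their terms $\xi^m\phi(n)$ again lies in $\mathcal A$.

A second-order operator is determined by its values on $1$, $x_i$ and $x_ix_k$. These lie in one finite-dimensional stable subspace, on which $V_\alpha$ is diagonalizable with integer eigenvalues. So $\Delta$ is a finite sum of eigenvectors of $\operatorname{ad}V_\alpha$ with integer eigenvalues. That is,
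$$L_r=\sum_k\xi^k\mathcal L_k$$
is a Laurent polynomial whose coefficients are symmetric operators on $H$.

Suppose that the largest exponent $k$ is positive, and let $\xi^m\phi\in\mathcal A$. The coefficient of $\xi^{m+jk}$ in $\Delta^j(\xi^m\phi)$ is $\mathcal L_k^j\phi$. It vanishes for large $j$, by finite-dimensionality. Symmetry then gives $\mathcal L_k\phi=0$. So $\mathcal L_k$ kills the restriction of every polynomial, and $\mathcal L_k=0$. Hence $G_r$ contains only nonpositive powers of $\xi$.

For affine type, $G_r$ is also regular at $\xi=0$. So it is constant, and the metric is a product.

For finite type, consider the Jacobi fields along a normal geodesic, starting from the focal submanifold $S$. Choose $\mu$ of them that vanish on $S$ and have orthonormal derivatives. Choose the others with orthonormal values in $TS$ and with derivatives in $TS$. These two groups correspond to the vertical and horizontal directions of the unit normal bundle of $S$, with its normal connection.

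By the Jacobi equation, their Gram matrix and its inverse are
$$\begin{pmatrix}\xi^2I+O(\xi^4)&O(\xi^3)\\O(\xi^3)&I+O(\xi)\end{pmatrix},\qquad G_r=\begin{pmatrix}\xi^{-2}I+O(1)&O(\xi)\\O(\xi)&I+O(\xi)\end{pmatrix}.$$
Positive powers of $\xi$ are absent, so $G_r=\operatorname{diag}(\xi^{-2}I+T,\ I)$ with $T$ symmetric and independent of $\xi$. Since $J=\xi^\mu$, we have $\det(I+\xi^2T)=1$. Thus $T=0$.

The metric is therefore $dr^2+\cos^2r\;g_{\rm vertical}+g_S$. After reflecting across the wall, this identifies $X$ with the unit sphere bundle of $TS^\perp\oplus\mathbb R$, with its connection metric. The function $\psi_\alpha$ is the last coordinate. Formula (5) follows from this form of the metric. ∎

## 8. Splitting, and the end of the proof

Let $\alpha$ be of finite type.

**$\mathcal P_\alpha$ is $W$-invariant.** A reflection commuting with $\sigma_\alpha$ preserves $\psi_\alpha$ up to sign, so it preserves $\mathcal P_\alpha$. For any other reflection $\sigma_\beta$, we have $y_{\alpha'}:=\sigma_\beta y_\alpha=y_\alpha+by_\beta$ with $b\ne0$. By (5),
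$$(y_\alpha+by_\beta)\mathcal P_{\alpha'}=y_\alpha\mathcal P_\alpha+by_\beta\mathcal P_\beta .$$
Where $y_\alpha$ and $by_\beta$ have the same sign, this expresses an orthogonal projection as a proper convex combination of two others. So the three coincide there, and by analyticity they coincide everywhere.

**For any $\beta$, the projections $\mathcal P_\alpha$ and $\mathcal P_\beta$ are equal or orthogonal.** Since $\sigma_\beta$ preserves $\mathcal P_\alpha$, the normal of $H_\beta$ is either vertical or horizontal for the submersion of $\alpha$. Geodesics remain vertical or horizontal, so the same alternative holds for $\nabla\psi_\beta$ on all of $X$.

If $\nabla\psi_\beta$ is horizontal, then $\psi_\beta$ is constant on the totally geodesic fibres. By (5), $\mathcal P_\alpha\mathcal P_\beta\mathcal P_\alpha=0$, so the projections are orthogonal.

If it is vertical, then $H_\beta$ cuts each fibre in an equator, whose normals focus at distance $\pi/2c_\alpha$. So $\beta$ is of finite type and $c_\beta\ge c_\alpha$. The projections are not orthogonal, so we may exchange their roles, and $c_\alpha=c_\beta$. Then $\psi_\beta$ is a linear function on each fibre, and (5) gives $\mathcal P_\alpha\le\mathcal P_\beta$. By symmetry they are equal.

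**The images of the projections span $TX$.** By Proposition 10(2) and (5),
$$\operatorname{Hess}\log D=-2\sum_\beta\big(c_\beta^2\,\mathcal P_\beta+\psi_\beta^{-2}\,d\psi_\beta\otimes d\psi_\beta\big).$$
This is nondegenerate at $o$ by Lemma 2, so the images span there. All the ranks are constant. Hence $TX$ is the orthogonal sum of the distinct sphere distributions and the parallel distribution spanned by the affine $\nabla r_\beta$.

**$\mathcal P_\alpha$ is parallel.** For horizontal fields put $\Theta(Y,Y')=\mathcal P_\alpha[Y,Y']$. By O'Neill's formula this tensor equals $2\mathcal P_\alpha\nabla_YY'$. It is $W$-invariant, hence bounded. Since the fibres are totally geodesic, it suffices to show that $\Theta=0$.

Let $\mathcal P_\beta$ be orthogonal to $\mathcal P_\alpha$, and put $Z=\nabla\psi_\beta$. By (5), $\Theta(\cdot,Z)=0$. If $\beta$ is of affine type, this already shows that $\Theta$ vanishes when one argument is in the image of $\mathcal P_\beta$.

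Let $\beta$ be of finite type. The field $Z$ is basic and $\Theta(\cdot,Z)=0$, so its flow preserves the vertical and horizontal distributions. It therefore preserves $\Theta$. By (5), on $\{\psi_\beta>0\}$ the forward flow:

- preserves the lengths of $\alpha$-vertical vectors;
- does not lengthen any vector;
- shrinks the vectors in the image of $\mathcal P_\beta$ to zero.

Hence $\Theta(\mathcal P_\beta\,\cdot,\cdot)=0$ on this set, and everywhere by analyticity. These images span the horizontal distribution, so $\Theta=0$.

**Conclusion.** By de Rham's theorem, $X=\mathbb R^k\times S^{n_1}\times\dots\times S^{n_m}$ with round spheres. The normal of each wall is tangent to one factor, so each reflection acts on that factor alone. Every sphere factor carries a reflection, and the group acting on $\mathbb R^k$ is a cocompact reflection group. By Proposition 5, the $x_i$ generate the algebra of finite sums of $W$-invariant eigenfunctions. So $(\Omega,g)$ is a Coxeter model, and the Theorem is proved. ∎

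**The matrix simplex.** Consider Li's simplex of Hermitian matrices of size at least two. Near a point where one matrix has corank two and the others are invertible, the Schur complement identifies it with the product of a Euclidean space and the cone of positive semidefinite $2\times2$ Hermitian matrices. The singular set of the boundary has codimension 4 there. In a quotient by a reflection group, that set has pure codimension 2. So for every polynomial model on the matrix simplex, $\deg\det g$ exceeds the degree of the boundary, and the generator is never a Laplace–Beltrami operator.
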